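\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumxi}{\sum_{\xi\in\La^*\setminus\{0\}}}

\title{Variance of grey-scale surface area estimators\\ via the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The surface area of an object can be estimated from a blurred digital image by summing a function of the grey-values over a random lattice. Svane bounded the variance of this estimator and found its asymptotics for smooth convex sets. We give a short proof of her bound, under weaker assumptions and with a smaller error term. The required decay of the Fourier transform is obtained from Plancherel's theorem and one ordinary differential equation in the distance to the boundary. The formulas for convex sets then follow from a single application of stationary phase.
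\end{abstract}

\section{Introduction}
A microscope or scanner records an object $X\subseteq\R^d$ only after blurring it, and only at the points of a lattice. Intermediate grey-values occur near the boundary of $X$, so a weighted count of them carries information about the surface area. Svane \cite{svane14} showed that such counts, suitably normalized, are asymptotically unbiased.

Their precision was studied in \cite{svane15}. The main theorem there bounds the variance by a multiple of $a^{-1}b^d$, where $a$ is the width of the blur and $b$ is the lattice distance, with explicit dependence on the weight function. Its proof adapts the method of Brandolini, Hofmann, and Iosevich \cite{bhi}. This involves partitions of unity on the boundary and on the sphere, separate treatments of normal and tangential directions, families of rotated graph coordinates, difference operators, and the Hardy--Littlewood maximal theorem. We know of no other proof.

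The purpose of this paper is to prove the theorem without any of these tools. We also derive the explicit variance formulas of \cite{svane15} for convex sets. No result of \cite{svane14,svane15,bhi} is used in the proofs.

Section \ref{setup} describes the estimators, the earlier work, and the idea of the proof. Section \ref{prereq} contains one lemma about grey-scale images. The variance bound is proved in Section \ref{bound} and the formulas for convex sets in Section \ref{formulas}. Section \ref{discussion} discusses the scope of the method. Numbered statements from \cite{svane15} refer to the arXiv version.

\section{Set-up and main results}\label{setup}
\subsection{Grey-scale images}
Let $d\geq2$ and let $X\subseteq\R^d$ be compact. The blur is described by a point spread function $\rho$, which is a radial probability density on $\R^d$. For a function $\kappa$ on $\R^d$ and $a>0$, put $\kappa_a=a^{-d}\kappa(\cdot/a)$. The blurred image of $X$ is $\theta_a^X=\one_X*\rho_a$. If $H=\{y\mid (y-x)\cdot u\leq0\}$ is a halfspace with unit normal $u$, then
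\begin{equation}\label{halfspace}
(\one_H*\rho_a)(y)=\theta^H\big((y-x)\cdot u/a\big),\qquad\text{where }\ \theta^H(t)=\int_{z_d\geq t}\rho(z)\,dz .
\end{equation}

Fix a lattice $\La$ with fundamental cell $C_\La$ of volume $c_\La$, and let $\La^*$ be its dual. The image is sampled on $bQ(\La+c)$, where $b>0$, $c$ is uniform in $C_\La$, and $Q\in\SO(d)$ is random and independent of $c$. Until Section \ref{formulas}, $Q$ is uniform.

\subsection{Grey-scale local algorithms}
Let $f$ be a bounded measurable real weight function with $\supp f\subseteq[\beta,\omega]\subseteq(0,1)$. Write
\[
f^H=f\circ\theta^H,\qquad \alpha_f=\int_\R f^H(t)\,dt,\qquad g_a=f\circ\theta_a^X,
\]
and assume $\alpha_f\neq0$. The estimator of the surface area $S(X)$ is
\[
\hat S(f)^{a,b}(X)=\frac{b^dc_\La}{a\alpha_f}\sum_{z\in\La}g_a\big(bQ(z+c)\big).
\]
Since $\theta_a^{RX}(Ry)=\theta^X_{a/R}(y)$, it satisfies
\begin{equation}\label{scaling}
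\hat S(f)^{a,b}(RX)=R^{d-1}\hat S(f)^{a/R,\,b/R}(X),\qquad R>0.
\end{equation}

Let $\F(g)(\eta)=\int g(y)e^{-2\pi iy\cdot\eta}dy$. The function $g_a$ is bounded with compact support (see Lemma \ref{compare}). For fixed $Q$, the estimator is therefore a bounded $\La$-periodic function of $c$, and unfolding the sum shows that its Fourier coefficient at $\xi\in\La^*$ is $(a\alpha_f)^{-1}\F(g_a)(Q\xi/b)$. The coefficient at $0$ does not depend on $Q$, so Parseval's identity gives
\begin{equation}\label{parseval}
\Var\big(\hat S(f)^{a,b}(X)\big)=(a\alpha_f)^{-2}\sumxi E\big|\F(g_a)(Q\xi/b)\big|^2 .
\end{equation}
For uniform $Q$, the term indexed by $\xi$ is $\omega_d^{-1}A_{g_a}(|\xi|/b)$, where $\omega_d$ is the area of $S^{d-1}$ and
\[
A_g(\lambda)=\int_{S^{d-1}}|\F(g)(\lambda u)|^2\,du .
\]

\subsection{Known results for spherical averages}
The use of Parseval's identity in \eqref{parseval} goes back to Kendall \cite{kendall}, who treated volume estimators, that is, $\one_X$ in place of $g_a$. There one needs $A_{\one_X}(\lambda)=O(\lambda^{-d-1})$. For smooth convex sets of positive curvature this follows from the expansions of Hlawka \cite{hlawka} and Herz \cite{herz}. It was proved for sufficiently smooth boundaries by Varchenko \cite{varchenko}, and for convex sets and $C^{1,1/2}$ boundaries in \cite{bhi}. Recently Iosevich, Merlo, and Mourgoglou \cite{imm} lowered the regularity to the optimal class $C^{1,1/4}$. Both \cite{bhi} and \cite{imm} estimate oscillatory integrals over graph patches of the boundary.

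\subsection{Description of main results}
Theorem \ref{main} below contains \cite[Thm.~4.1]{svane15}. In particular, it gives
\[
\limsup_{a,b\to0}\ ab^{-d}\Var\big(\hat S(f)^{a,b}(X)\big)\leq M\frac{\alpha_{|f|}}{\alpha_f^2}\int_\R|(f^H)'(t)|\,dt
\]
with $M$ depending only on $X$ and $\La$.

The idea is as follows. Up to a small error, $g_a$ is a function $G\circ\delta$ of the signed distance $\delta$ to $\partial X$. The restriction of its Fourier transform to the sphere of radius $\lambda$ does not change if we subtract $(\Delta+4\pi^2\lambda^2)v$ for a compactly supported $v$. Taking $v$ to be a function of $\delta$, we can cancel $G\circ\delta$ by solving an ordinary differential equation. What remains is so small that a plain $L^2$ estimate finishes the proof.

The ingredients have a history. The $L^2$ estimate is the trace inequality of Agmon and H\"ormander \cite{ah}. Functions of the form $(\Delta+k^2)v$ are the non-radiating sources of scattering theory \cite{dw}, and our choice of $v$ is the first step of geometric optics. In a related spirit, integration by parts in the Helmholtz equation is used in \cite{cgt} to bound averages of eigenfunctions over hypersurfaces. From \cite{svane14,svane15} we take the comparison with a tangent halfspace, and the plan of proving two bounds on $A_{g_a}$ and splitting the lattice sum where they cross. What is new here is the way these bounds are obtained.

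\section{Prerequisites}\label{prereq}
\subsection{Assumptions and notation}
The following is assumed from now on.

\begin{cond}\label{cond}
$X$ is a compact $d$-dimensional manifold with $C^2$ boundary, $f$ is $C^2$ with compact support in $(0,1)$, and $\rho$ is $C^1$ with
\[
\rho(z),\ |\nabla\rho(z)|\in O\big((1+|z|)^{-s}\big)\quad\text{for some }s>d+1 .
\]
\end{cond}

Then $\theta_a^X$ and $\theta^H$ are $C^1$, and $(\theta^H)'$ is bounded. We extend $f$ by zero to $\R$. The letter $M$ denotes constants that depend only on $X$ and $\La$ and may change from line to line. Constants in $O$-terms may also depend on $f$ and $\rho$.

Let $n$ be the outward unit normal and $\sigma$ the surface measure on $\partial X$. Let $\delta$ be the signed distance to $\partial X$, negative inside $X$, and put $T^t=\{|\delta|\leq t\}$. By the tubular neighbourhood theorem there is an $r>0$ such that $(x,t)\mapsto x+tn(x)$ is a $C^1$ diffeomorphism of $\partial X\times(-2r,2r)$ onto $\{|\delta|<2r\}$, with
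\[
\delta(x+tn(x))=t,\qquad \nabla\delta(x+tn(x))=n(x);
\]
see e.g.\ \cite[Sect.~14.6]{gt}. Hence $\delta$ is $C^2$ near $T^r$, where $|\nabla\delta|=1$ and $|\Delta\delta|\leq M$. The volume of $T^t$ is at most $Mt$ for $t\leq r$. The open ball of radius $r$ about $x-rn(x)$ lies in $X$, and the one about $x+rn(x)$ is disjoint from $X$.

Choose $D>0$ with $\int_{|z|\geq D}\rho<\min\{\beta,1-\omega\}$ and put $a_0=\min\{1,r/(2D)\}$.

\subsection{A lemma about grey-scale images}
We split $g_a$ into a function of $\delta$ and a remainder:
\[
g_a=g_a^0+e_a,\qquad g_a^0=f^H(\delta/a).
\]

\begin{lem}\label{compare}
The function $f^H$ vanishes outside $[-D,D]$, and $g_a$ and $g_a^0$ vanish outside $T^{aD}$. For $a\leq a_0$, the remainder $e_a$ is $C^1$ and
\[
\|e_a\|_2=O(a^{3/2}),\qquad\|\nabla e_a\|_2=O(a^{1/2}).
\]
\end{lem}

\begin{proof}
If $|\delta(y)|\geq aD$, the open ball of radius $aD$ about $y$ lies either outside or inside $X$. Thus $\theta_a^X(y)<\beta$ or $\theta_a^X(y)>\omega$, and $g_a(y)=0$. The same argument for a halfspace gives $f^H(t)=0$ for $|t|\geq D$. It follows that $e_a$ is $C^1$ for $a\leq a_0$. As $T^{aD}$ has volume $O(a)$, it remains to show that $e_a=O(a)$ and $\nabla e_a=O(1)$ on $T^{aD}$.

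Let $y=x+tn(x)$ with $|t|\leq aD\leq r/2$. Use coordinates $p=(p',p_d)$ in which $x=0$ and $n(x)=(0,\dots,0,1)$, and let $H=\{p_d\leq0\}$. A point $p$ at which $\one_X\neq\one_H$ lies in neither of the two tangent balls, so $|p|^2\geq2r|p_d|$. Hence either $|p_d|\leq|p'|^2/r$ or $|p_d|\geq r$. In the first case we use $|y-p|\geq|p'|$ and in the second $|y-p|\geq r/2$. For $\kappa=\rho$ and for $\kappa=\partial_j\rho$, this bounds $|(\one_X-\one_H)*\kappa_a(y)|$ by a constant times
\[
\int_{\R^{d-1}}\frac{2|p'|^2}{r}\,a^{-d}\Big(1+\frac{|p'|}a\Big)^{-s}dp'+\int_{|z|\geq r/(2a)}|z|^{-s}dz=O(a)+O(a^{s-d})=O(a),
\]
where we used $s>d+1$.

Put $\phi=\theta_a^X$ and $\phi_0=\theta^H(\delta/a)$. By \eqref{halfspace}, $\phi_0$ has the same value and gradient at $y$ as $\one_H*\rho_a$. Since $\partial_j(\rho_a)=a^{-1}(\partial_j\rho)_a$, we obtain, uniformly on $T^{aD}$,
\[
\phi-\phi_0=O(a),\qquad\nabla\phi-\nabla\phi_0=O(1),\qquad\nabla\phi_0=O(a^{-1}).
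\]
Therefore $e_a=f(\phi)-f(\phi_0)=O(a)$ and
\[
\nabla e_a=f'(\phi)(\nabla\phi-\nabla\phi_0)+\big(f'(\phi)-f'(\phi_0)\big)\nabla\phi_0=O(1).\qedhere
\]
\end{proof}

\section{Asymptotic bound on the variance}\label{bound}
The main result is the following.

\begin{thm}\label{main}
Assume Condition \ref{cond}. There is a constant $M$, depending only on $X$ and $\La$, such that for all $R>0$, $0<a\leq a_0R$, and $0<b\leq R$,
\[
\Var\big(\hat S(f)^{a,b}(RX)\big)\leq Ma^{-1}b^dR^{d-1}\frac{\alpha_{|f|}}{\alpha_f^2}\int_\R|(f^H)'(t)|\,dt+O(b^dR^{d-2}).
\]
\end{thm}

In \cite[Thm.~4.1]{svane15}, $\partial X$ and $f$ are $C^3$, $\rho$ is $C^2$, and the error term is $O(a^{-\gamma}b^dR^{d-2+\gamma})$. There $\gamma=\frac12$ if $\rho$ has compact support, and $\frac{2(d+1)}{s+1}<\gamma<1$ if $\rho$ and its first two derivatives are $O(|z|^{-s})$ with $s>2d+1$. Both cases satisfy Condition \ref{cond}, and both follow from Theorem \ref{main} because $a\leq R$ and $\gamma>0$.

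We need two lemmas. The first is the trace inequality of \cite{ah}, for which we include a proof.

\begin{lem}\label{trace}
If $q\in L^2(\R^d)$ vanishes outside $T^r$, then for all $\lambda>0$,
\[
A_q(\lambda)\leq M\lambda^{1-d}\|q\|_2^2 .
\]
\end{lem}

\begin{proof}
Choose $\ell$ with $T^r\subseteq[-\ell/2,\ell/2]^d$, and let $d\eta$ denote surface measure on the sphere $|\eta|=\lambda$. On this sphere $\sum_j|\eta_j|/\lambda\geq1$, so
\[
\lambda^{d-1}A_q(\lambda)\leq\sum_{j=1}^d\int_{|\eta|=\lambda}|\F(q)(\eta)|^2\,\frac{|\eta_j|}\lambda\,d\eta .
\]
Consider $j=d$; the other terms are alike. Let $\tilde q(\eta',t)$ be the Fourier transform of $q$ in the first $d-1$ variables. By the Cauchy--Schwarz inequality,
\[
|\F(q)(\eta',\eta_d)|^2\leq\ell\int_\R|\tilde q(\eta',t)|^2dt .
\]
On each of the hemispheres $\pm\eta_d>0$, the measure $(|\eta_d|/\lambda)\,d\eta$ is Lebesgue measure in $\eta'$. By Plancherel's theorem, the term is at most $2\ell\|q\|_2^2$.
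\end{proof}

The second lemma is the central step. Let $\lambda_0$ be the length of a shortest non-zero vector in $\La^*$.

\begin{lem}\label{profile}
If $G:\R\to\R$ is $C^1$ and supported in $[-r/2,r/2]$, then for all $\lambda\geq\lambda_0$,
\[
A_{G\circ\delta}(\lambda)\leq M\lambda^{1-d}m^2,\qquad\text{where }\ m=\min\big\{\|G\|_1,\ \|G'\|_1/\lambda\big\}.
\]
\end{lem}

\begin{proof}
Put $k=2\pi\lambda$ and
\[
Y(t)=\int_{-\infty}^te^{ik(t-\tau)}G(\tau)\,d\tau=\int_{-\infty}^t\frac{e^{ik(t-\tau)}-1}{ik}\,G'(\tau)\,d\tau .
\]
The two expressions show that $|Y|\leq m$. Since $Y'=ikY+G$, the function $W=k^{-1}\operatorname{Im}Y$ has $W'=\operatorname{Re}Y$ and
\[
W''+k^2W=G,\qquad|W'|\leq m,\qquad|W|\leq m/k\leq Mm .
\]

Fix a smooth function $\chi$ supported in $(-r,r)$ with $\chi=1$ on $[-r/2,r/2]$. Then $v=(\chi W)\circ\delta$ is $C^2$ and supported in $T^r$. As $|\nabla\delta|=1$ on $T^r$ and $\chi G=G$, the chain rule gives
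\[
(\Delta+k^2)v=G\circ\delta+q,\qquad q=(2\chi'W'+\chi''W)\circ\delta+\big((\chi W)'\circ\delta\big)\,\Delta\delta .
\]
Here $q$ vanishes outside $T^r$ and $|q|\leq Mm$. The Fourier transform of $(\Delta+k^2)v$ is $4\pi^2(\lambda^2-|\eta|^2)\F(v)(\eta)$, which is zero for $|\eta|=\lambda$. Hence $A_{G\circ\delta}(\lambda)=A_q(\lambda)$, and Lemma \ref{trace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{scaling} we may assume $R=1$. Let $\lambda\geq\lambda_0$. Lemma \ref{profile} with $G=f^H(\cdot/a)$ gives
\begin{equation}\label{est1}
A_{g_a^0}(\lambda)\leq M\lambda^{1-d}\min\big\{a\alpha_{|f|},\ \|(f^H)'\|_1/\lambda\big\}^2 .
\end{equation}
Since $4\pi^2\lambda^2A_{e_a}(\lambda)=\sum_jA_{\partial_je_a}(\lambda)$, Lemma \ref{trace} applied to $e_a$ and to its derivatives gives
\begin{equation}\label{est2}
A_{e_a}(\lambda)\leq M\lambda^{1-d}\min\big\{\|e_a\|_2,\ \|\nabla e_a\|_2/\lambda\big\}^2 .
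\end{equation}

To sum these bounds, let $P,V>0$ and $\tau=V/P$. For every $j\in\Z$, at most $M(2^j\tau)^d$ points of $\La^*$ satisfy $2^j\tau<|\xi|\leq2^{j+1}\tau$. Hence
\begin{equation}\label{sum}
\sumxi|\xi|^{1-d}\min\{P,V/|\xi|\}^2\leq MP^2\sum_{j\in\Z}2^j\tau\min\{1,4^{-j}\}=3MPV .
\end{equation}
Now $A_{g_a}\leq2A_{g_a^0}+2A_{e_a}$, and $|\xi|/b\geq\lambda_0$ because $b\leq1$. So \eqref{est1}--\eqref{sum} yield
\[
\sumxi A_{g_a}(|\xi|/b)\leq Mb^d\Big(a\alpha_{|f|}\|(f^H)'\|_1+\|e_a\|_2\|\nabla e_a\|_2\Big).
\]
The last product is $O(a^2)$ by Lemma \ref{compare}. Inserting this in \eqref{parseval} proves the theorem.
\end{proof}

\begin{rem}
Keeping only the second entry of the minima in \eqref{est1} and \eqref{est2}, we get
\begin{equation}\label{decay}
A_{e_a}(\lambda)=O(a\lambda^{-d-1}),\qquad A_{g_a}(\lambda)\leq M\lambda^{-d-1}\big(\|(f^H)'\|_1^2+O(a)\big)
\end{equation}
for $a\leq a_0$ and $\lambda\geq\lambda_0$. Thus the variance is also at most $Ma^{-2}b^{d+1}\alpha_f^{-2}\big(\|(f^H)'\|_1^2+O(a)\big)$ for $b\leq1$. This is the improved bound for $b\in o(a)$ stated in \cite[Sect.~2.4]{svane15}.
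\end{rem}

\section{Asymptotic variance formulas}\label{formulas}
In this section $b=a$, and $Q$ may have any bounded density with respect to Haar measure. Let $h_\xi$ be the density of $Q\xi/|\xi|$ on $S^{d-1}$. These densities are uniformly bounded, and $h_{-\xi}(u)=h_\xi(-u)$. We abbreviate
\[
\Lambda_\xi=\big|\F(f^H)(|\xi|)\big|^2|\xi|^{1-d}.
\]
Since $|\F(f^H)(\lambda)|\leq\|(f^H)'\|_1/(2\pi\lambda)$, we have $\Lambda_\xi=O(|\xi|^{-d-1})$.

\subsection{Convex sets}
From now on, $X$ is convex with $C^\infty$ boundary and positive Gaussian curvature. Let $x(u)$ be the boundary point with outward normal $u$, let $K_u$ be the Gaussian curvature there, and let $w(u)=(x(u)-x(-u))\cdot u>0$ be the width of $X$. The Gauss map has Jacobian $K_u$, so
\begin{equation}\label{gauss}
\int_{S^{d-1}}K_u^{-1}h(u)\,du=\int_{\partial X}h(n(x))\,\sigma(dx)
\end{equation}
for bounded measurable $h$. The next theorem contains \cite[Thm.~6.2]{svane15}.

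\begin{thm}\label{convex}
Under Condition \ref{cond} and the assumptions of this section,
\[
\Var\big(\hat S(f)^{a,a}(X)\big)=2a^{d-1}\alpha_f^{-2}\bigg(\sumxi\Lambda_\xi\int_{\partial X}h_\xi(n(x))\,\sigma(dx)+Z(a)\bigg),
\]
where $Z(a)=\sum_{\xi\neq0}z_\xi(a)+o(1)$ as $a\to0$ and
\[
z_\xi(a)=|\xi|^{1-d}\operatorname{Re}\bigg(i^{d-1}\F(f^H)(|\xi|)^2\int_{S^{d-1}}\frac{e^{-2\pi i|\xi|w(u)/a}}{\sqrt{K_uK_{-u}}}\,h_\xi(u)\,du\bigg).
\]
In particular,
\[
\limsup_{a\to0}|Z(a)|\leq\sumxi\Lambda_\xi\int_{S^{d-1}}(K_uK_{-u})^{-1/2}h_\xi(u)\,du .
\]
\end{thm}

For uniform $Q$ we have $h_\xi=\omega_d^{-1}$. Moreover, $\int(K_uK_{-u})^{-1/2}du\leq S(X)$ by the Cauchy--Schwarz inequality and \eqref{gauss}. This gives \cite[Cor.~6.3]{svane15}:

\begin{cor}
If $Q$ is uniform, then
\[
\Var\big(\hat S(f)^{a,a}(X)\big)=2a^{d-1}\omega_d^{-1}\alpha_f^{-2}S(X)\bigg(\sumxi\Lambda_\xi+\tilde Z(a)\bigg)
\]
with $\limsup_{a\to0}|\tilde Z(a)|\leq\sum_{\xi\neq0}\Lambda_\xi$.
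\end{cor}

Like \cite{svane15}, we use the classical stationary phase formula \cite[Thm.~7.7.14]{hormander}.

\begin{prop}\label{phase}
Uniformly for $u\in S^{d-1}$ and for $\psi$ in a bounded subset of $C^\infty(\partial X)$, as $\mu\to\infty$,
\[
\mu^{\frac{d-1}2}\int_{\partial X}\psi(x)e^{-2\pi i\mu x\cdot u}\sigma(dx)=\sum_{\epsilon=\pm1}\frac{\psi(x(\epsilon u))}{\sqrt{K_{\epsilon u}}}\,e^{-2\pi i\mu x(\epsilon u)\cdot u+\epsilon i\pi\frac{d-1}4}+O(\mu^{-1}).
\]
\end{prop}

The uniformity holds for the usual reason. Near $x(\pm u)$, the boundary is a graph over a disc of fixed radius in $u^\perp$. By compactness, the graph functions are bounded in $C^\infty$ and have uniformly definite Hessians, and away from these two points the tangential gradient of $x\cdot u$ is bounded below. The constants in \cite[Thms.~7.7.1 and 7.7.5]{hormander} depend only on such bounds and on finitely many derivatives of $\psi$.

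\begin{proof}[Proof of Theorem \ref{convex}]
Fix $\xi\neq0$ and write $\lambda=|\xi|$. The substitution $y=x+atn(x)$ gives
\[
\F(g_a^0)(\lambda u/a)=a\int_{\partial X}\psi_{a,u}(x)e^{-2\pi i(\lambda/a)x\cdot u}\sigma(dx),
\]
where
\[
\psi_{a,u}(x)=\int_{-D}^Df^H(t)e^{-2\pi i\lambda tn(x)\cdot u}\det(I+at\,dn_x)\,dt .
\]
For $a\leq a_0$ and $u\in S^{d-1}$, these functions form a bounded subset of $C^\infty(\partial X)$, and $\psi_{a,u}(x(\epsilon u))=\F(f^H)(\epsilon\lambda)+O(a)$. Apply Proposition \ref{phase} with $\mu=\lambda/a$, and use the first bound in \eqref{decay} for $e_a$. This shows that
\[
a^{-\frac{d+1}2}\F(g_a)(\lambda u/a)-\lambda^{-\frac{d-1}2}\sum_{\epsilon=\pm1}\frac{\F(f^H)(\epsilon\lambda)}{\sqrt{K_{\epsilon u}}}\,e^{-2\pi i(\lambda/a)x(\epsilon u)\cdot u+\epsilon i\pi\frac{d-1}4}
\]
tends to $0$ in $L^2(S^{d-1})$ as $a\to0$. The sum over $\epsilon$ is bounded, and $\F(f^H)(-\lambda)$ is the conjugate of $\F(f^H)(\lambda)$. Taking squared norms with weight $h_\xi$, we get
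\[
a^{-d-1}E\big|\F(g_a)(Q\xi/a)\big|^2=\Lambda_\xi\int_{S^{d-1}}\big(K_u^{-1}+K_{-u}^{-1}\big)h_\xi(u)\,du+2z_\xi(a)+o(1).
\]

By \eqref{decay}, the left hand side is $O(|\xi|^{-d-1})$ uniformly in $a\leq a_0$. So are the first two terms on the right, and hence so is the $o(1)$-term. By dominated convergence, its sum over $\xi$ is still $o(1)$. Finally, the substitution $(\xi,u)\mapsto(-\xi,-u)$ shows that $K_u^{-1}$ and $K_{-u}^{-1}$ contribute equally to the sum over $\xi$. The theorem now follows from \eqref{parseval} and \eqref{gauss}.
\end{proof}

\subsection{Random sets}
A random dilation removes the oscillating term, an idea due to Ki\^eu and Mora \cite{km}. The quantity considered, as in the proof of \cite[Thm.~6.7]{svane15}, is the mean of the conditional variance given the dilation.

\begin{cor}
Let $Q$ be uniform. Let $R$ be independent of $(c,Q)$ and have a density with compact support in $(0,\infty)$. Then
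\[
\lim_{a\to0}a^{1-d}E\Var\big(\hat S(f)^{a,a}(RX)\mid R\big)=2\omega_d^{-1}\alpha_f^{-2}\,ES(RX)\sumxi\Lambda_\xi .
\]
\end{cor}

\begin{proof}
By \eqref{scaling} and Theorem \ref{convex}, it suffices to show that $E\big(R^{d-1}Z(a/R)\big)\to0$. The $o(1)$-term in $Z(a/R)$ is uniform in $R$, since $R$ is bounded away from $0$. As $w(u)>0$, the Riemann--Lebesgue lemma gives $E\big(R^{d-1}e^{-2\pi i|\xi|w(u)R/a}\big)\to0$ for each $\xi$ and $u$. Dominated convergence in $u$ and $\xi$ finishes the proof.
\end{proof}

\section{Discussion and open questions}\label{discussion}
In Lemma \ref{profile}, the geometry enters only through the identity $|\nabla\delta|=1$ and a bound on $\Delta\delta$ in a fixed tube. For this reason normal and tangential directions need not be separated, and the boundary need not be localized. The same feature limits the method: as it stands, it does not reach the H\"older classes of \cite{bhi,imm}, where the curvature may be unbounded.

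We have not treated the additional results of \cite[Sect.~5]{svane15} for balls, where $f$ may jump. By mollification, Lemma \ref{profile} extends to profiles $G$ of bounded variation, but the gradient estimate in Lemma \ref{compare} requires a smooth weight. It would be interesting to adapt the argument to indicator weights on a general set $X$. The case of a lattice with fixed orientation is also left open, since our estimates rely on averaging over a sphere.

\end{document}
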